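\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bOm}{\boldsymbol{\Omega}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\title{\Large\bf Invasion by competing phenotypes, sharp asymptotics for non-cooperative Fisher--KPP systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ populations which diffuse at different rates, mutate into one another and compete. Such systems have no comparison principle. First, we prove that all of them obey Bramson's law: the front is located at $c_*t-\frac{3}{2\lambda_*}\ln t+x_\infty$, where the constant $x_\infty$ is determined by the leading edge. Then, under an explicit algebraic condition, we prove that the wave of minimal speed is unique and attracts every solution with compactly supported initial datum. This covers all diffusion rates and all symmetric mutation rates for up to eight equivalent competitors. Finally, we show that uniqueness is false in general, by constructing a system with three different waves of minimal speed.
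\end{abstract}

\noindent{\bf Key-words}: Fisher--KPP system, Perron eigenvector, Logarithmic delay, Travelling waves, Non-uniqueness.\\
{\bf AMS Class. No}: 35K40, 35K57, 35B40, 35C07, 92D25

\section{Introduction}

The invasion of an empty habitat by a single population is classically described by the Fisher--KPP equation
\begin{equation}\label{kpp}
\partial_tu=\partial_{xx}u+u(1-u).
\end{equation}
This equation has a decreasing travelling wave $U$ of minimal speed $2$, which is unique once we impose $U(0)=1/2$. Bramson \cite{Br} proved that a solution with compactly supported initial datum satisfies, for some constant $x_\infty$ and locally uniformly in $y$,
\begin{equation}\label{bramson}
u\Big(t,2t-\frac32\ln t+x_\infty+y\Big)\underset{t\to+\infty}{\longrightarrow}U(y).
\end{equation}
Proofs by PDE methods were given in \cite{HNRR,NRR}. They use the comparison principle at every step.

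An invading species usually has several phenotypes, for instance good dispersers and good breeders \cite{E,MBC}, or strains of different virulence \cite{GR,GM}. Mutations couple them cooperatively at low density, but competition destroys this structure at high density. The aim of this article is to decide which parts of \eqref{bramson} survive.

\subsection{A model for $N$ competing populations coupled by mutations}

The densities $\mb u=(u_1,\dots,u_N)^T$ solve
\begin{equation}\label{main}
\left\{\begin{aligned}
&\partial_t\mb u-\mb D\partial_{xx}\mb u=\mb L\mb u-\mb u\circ\mb C\mb u&&\text{for }t>0,\ x\in\R,\\
&\mb u(0,x)=\mb u^0(x),
\end{aligned}\right.
\end{equation}
where $\circ$ is the componentwise product. The matrix $\mb D=\mathrm{diag}(d_i)$ contains the diffusion rates, $\mb L=(l_{ij})$ the growth and mutation rates, and $\mb C=(c_{ij})$ the competition rates. We assume that
\begin{equation}\label{H1}\tag{H1}
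d_i>0\quad\text{and}\quad c_{ij}>0\qquad\text{for all }i,j.
\end{equation}
Denoting by $\Lambda$ the Perron eigenvalue, we also require that
\begin{equation}\label{H2}\tag{H2}
l_{ij}\ge0\ \text{ for }i\ne j,\qquad\mb L\text{ is irreducible},\qquad\Lambda(\mb L)>0.
\end{equation}
The initial condition satisfies
\begin{equation}\label{H3}\tag{H3}
\mb u^0\text{ is continuous, non-negative, compactly supported and not identically zero.}
\end{equation}

\begin{theorem}\label{thm:ex}
Under \eqref{H1}--\eqref{H3}, system \eqref{main} has a unique bounded solution. For each $t>0$, all its components are positive and have Gaussian decay in $x$.
\end{theorem}

This fact is known \cite{G1}. We recall its proof in Appendix \ref{appA}.

The general theory of \eqref{main} is due to Girardin. He obtained the spreading speed and the existence of travelling waves in \cite{G1}, and the decay of these waves in \cite{G2}. He also showed that the waves reduce to scalar ones when the $d_i$ are equal and the rows of $\mb C$ are equal. The wake of the front may converge \cite{GG,GM} or oscillate \cite{G3}. To our knowledge, three questions have remained open for \eqref{main}. Does Bramson's logarithmic delay hold? Is the wave of minimal speed unique? Does it attract the solutions?

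The closest result is that of Bouin, Henderson and Ryzhik \cite{BHR1} on the cane toads equation with a bounded interval of traits. They locate the front up to $O(1)$, without convergence of the shift or of the profile. Delays for spatially non-local competition are found in \cite{P,BHR2}. Avery and Scheel \cite{AS} prove convergence to pulled fronts for an open class of steep initial data, assuming the existence of a spectrally stable wave. With unbounded traits, even the leading order differs from the linear prediction \cite{CHMT}.

\subsection{The main results}

As in \cite{BES,LR}, the effective Hamiltonian is a Perron eigenvalue:
\[H(\lambda)=\Lambda(\lambda^2\mb D+\mb L).\]
The map $s\mapsto\Lambda(s\mb D+\mb L)$ is analytic, convex \cite{Co} and has a positive derivative, so that $H''>0$. Hence $H(\lambda)/\lambda$ has a unique minimum point $\lambda_*$ in $(0,+\infty)$, and we set
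\[c_*=\frac{H(\lambda_*)}{\lambda_*}=H'(\lambda_*),\qquad\sigma=\frac12H''(\lambda_*).\]
We fix positive right and left Perron eigenvectors $\bphi$ and $\bpsi$ of $\lambda_*^2\mb D+\mb L$ with $\bpsi\cdot\bphi=1$. A \emph{wave of minimal speed} is a bounded positive solution $\mb u=\mb p(x-c_*t)$ such that $\mb p(+\infty)=0$ and $\liminf_{-\infty}p_i>0$ for all $i$.

The first question has a positive answer for every system.

\begin{theorem}\label{thm:position}
Assume \eqref{H1}--\eqref{H3}. There exist $x_\infty\in\R$ and $C>0$ such that, with
\[X(t)=c_*t-\frac{3}{2\lambda_*}\ln t+x_\infty,\]
the following assertions hold.
\begin{enumerate}
\item For large $t$ and all $y\ge0$, $\ |\mb u(t,X(t)+y)|\le C(1+y)e^{-\lambda_*y}$.
\item For every $R>0$ and every $i$, $\ \liminf_{t\to+\infty}\ \inf_{0\le x\le X(t)+R}u_i(t,x)>0$.
\item For every $y\ge0$, $\ \limsup_{t\to+\infty}\big|e^{\lambda_*y}\mb u(t,X(t)+y)-y\bphi\big|\le C$.
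\end{enumerate}
\end{theorem}

The first two points place the front of every component at $X(t)+O(1)$. The third one determines $x_\infty$ uniquely.

For the profile we need one more hypothesis. We ask for a neighbourhood $\mathcal U$ of $\bpsi$ such that one of the two following inequalities holds for all $\mb r\in\mathcal U$, all positive vectors $\mb u$ and all $\mb w\in\R^N$:
\begin{align}
&\sum_i\frac{r_i}{\varphi_i}\Big[(\mb C\mb u)_iw_i^2+u_iw_i(\mb C\mb w)_i\Big]\ge0,\label{H4a}\tag{H4a}\\
&\sum_ir_i\Big[\frac{(\mb C\mb u)_i}{2u_i}w_i^2+w_i(\mb C\mb w)_i\Big]\ge0.\label{H4b}\tag{H4b}
\end{align}

\begin{theorem}\label{thm:profile}
Assume \eqref{H1}--\eqref{H3}, and either \eqref{H4a} or \eqref{H4b}. Up to translation, there is exactly one wave $\mb p$ of minimal speed. If it is normalised by $\mb p(y)\sim ye^{-\lambda_*y}\bphi$ at $+\infty$, then for every $R>0$
\[\sup_{y\ge-R}\big|\mb u(t,X(t)+y)-\mb p(y)\big|\underset{t\to+\infty}{\longrightarrow}0.\]
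\end{theorem}

\begin{corollary}\label{cor}
Under \eqref{H1}--\eqref{H3}, the conclusion of Theorem \ref{thm:profile} holds in each of the following cases.
\begin{enumerate}
\item $N=2$, $\ l_{21}c_{12}^2<8\,l_{12}c_{11}c_{21}$ and $\ l_{12}c_{21}^2<8\,l_{21}c_{22}c_{12}$.
\item $N\le8$, $\ \mb L$ is symmetric and $c_{ij}=1$ for all $i,j$.
\item $N$ is arbitrary, $\ c_{ij}=k_j$ and $\ \max_i(\psi_i/k_i)<(7+4\sqrt3)\min_i(\psi_i/k_i)$.
\item $N$ is arbitrary and $\mathrm{diag}(\bpsi)\mb C+\mb C^T\mathrm{diag}(\bpsi)$ is positive definite.
\end{enumerate}
\end{corollary}

In the first two cases, nothing is required of the diffusion rates, of the growth rates or of the size of the mutation rates. The first case includes strong competition. Some hypothesis is nevertheless necessary.

\begin{theorem}\label{thm:counter}
There is a system satisfying \eqref{H1}--\eqref{H2}, with $N=5$ and $d_i=1$, which has three waves of minimal speed that are not translates of one another. Moreover, it has two solutions satisfying \eqref{H3} for which the functions $\mb u(t,X(t)+\cdot)$ have no common limit point as $t\to+\infty$, even up to translation.
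\end{theorem}

\subsection{Outline of the paper}

Section \ref{s2} explains the approach and collects the technical statements, which are proved in Section \ref{s3}. Theorems \ref{thm:position} and \ref{thm:profile} are proved in Section \ref{s4}. Section \ref{s5} contains the system of Theorem \ref{thm:counter}, and Section \ref{s6} discusses what remains open. Corollary \ref{cor} is checked in Appendix \ref{appB}.

\medskip
\noindent\textbf{Notations:}
\begin{itemize}
\item Bold letters are vectors or matrices. Inequalities between vectors, or between a vector and a scalar, are componentwise.
\item The positive constants $C$ (large) and $\kappa$ (small) may change from line to line.
\item From now on we write $\lambda=\lambda_*$, $c=c_*$ and $\gamma=3/(2\lambda)$.
\item $\Gamma_t(y)=(4\pi\sigma t)^{-1/2}e^{-y^2/(4\sigma t)}$.
\end{itemize}

\section{The Perron eigenvector approach}\label{s2}

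\subsection{The approach}

The guiding idea comes from L\'eculier and Roux \cite{LR}. They study the small mutation limit of two cooperating populations, and meet a quadratic expression which is a square for one equation but has no sign for a system. They recover the sign by proving that the \emph{ratio} of the components stays close to that of a Perron eigenvector. The system then behaves like a scalar equation driven by the Perron eigenvalue.

We use this idea twice. Ahead of the front, the solution aligns with $\bphi$, and its amplitude solves a heat equation. At the front, the competition term has a sign only when it is tested against a vector close to $\bpsi$. A ratio estimate for the \emph{adjoint} system provides test functions which keep this direction for all times.

Let us set
\[\mb A=\mb L+\lambda^2\mb D-c\lambda\mb I,\qquad\mb B=c\mb I-2\lambda\mb D,\qquad\cA=\mb D\partial_{yy}+\mb B\partial_y+\mb A.\]
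The operator $\cA$ is cooperative, and $\cA(e^{ky}\mb r)=e^{ky}\mb A(k)\mb r$ with $\mb A(k)=\mb A+k\mb B+k^2\mb D$. The Perron eigenvalue of $\mb A(k)$ is
\[H(\lambda-k)-c(\lambda-k)=\sigma k^2+O(k^3),\]
and it is positive for real $k\ne0$. Expanding its eigenvector as $\bphi(k)=\bphi+k\bphi_1+k^2\bphi_2+O(k^3)$ gives
\begin{equation}\label{cell}
\mb A\bphi=0,\qquad\mb A\bphi_1+\mb B\bphi=0,\qquad\mb A\bphi_2+\mb B\bphi_1+\mb D\bphi=\sigma\bphi.
\end{equation}
We will also use the positive function
\begin{equation}\label{E}
\mb E(y)=e^{-\lambda y/2}\bphi(-\lambda/2),\qquad\text{which satisfies}\quad\cA\mb E=h\mb E\quad\text{with }h>0.
\end{equation}
The unknown $\mb V(t,y)=e^{\lambda y}\mb u(t,ct-\gamma\ln t+y)$ solves
\begin{equation}\label{V}
\cP\mb V=-\mb V\circ\mb C\mb u,\qquad\text{where}\quad\cP=\partial_t-\cA-\frac3{2t}+\frac\gamma t\partial_y.
\end{equation}
Formally, $\mb V\approx\eta\bphi$ for large $y$, where $\partial_t\eta=\sigma\partial_{yy}\eta+\frac3{2t}\eta$ and $\eta$ vanishes near $y=0$. We thus expect $\eta$ to be a multiple of $ye^{-y^2/(4\sigma t)}$. The next theorem makes this precise and states the two ratio estimates.

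\begin{theorem}\label{thm:interm}
Assume \eqref{H1}--\eqref{H3}.
\begin{enumerate}
\item \textup{\texttt{Upper bound.}} For large $t$ and all $y\ge0$, $\ \mb V(t,y)\le C(1+y)e^{-2y/\sqrt t}$.
\item \textup{\texttt{Lower bound.}} For every large $y$, $\liminf_{t\to+\infty}\min_iV_i(t,y)>0$. Moreover, $\mb V(t,\sqrt t)\ge\kappa\sqrt t$ for large $t$.
\item \textup{\texttt{Slope.}} There is $m_\infty>0$ such that, for every $\eps>0$ and some $C_\eps$,
\[\limsup_{t\to+\infty}|\mb V(t,y)-m_\infty y\bphi|\le\eps y+C_\eps\qquad\text{for all }y\ge0.\]
\item \textup{\texttt{Ratio of the components.}} There is $\theta\in(0,1)$ such that every bounded non-negative solution of the system satisfies $u_j(t,x)\le Cu_i(t,x)^\theta$ for all $i,j$, $x\in\R$ and $t\ge1$.
\item \textup{\texttt{Ratio for the adjoint system.}} Let $\cA^*=\mb D\partial_{yy}-\mb B\partial_y+\mb A^T$, $\delta\in(0,1)$ and $\omega(y)=1/\cosh(\delta y)$. Then $\bOm(s,\cdot)=e^{s\cA^*}(\omega\bpsi)$ satisfies, with $C$ independent of $\delta$,
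\[\Big|\ln\frac{\Omega_i(s,y)}{\Omega_j(s,y)}-\ln\frac{\psi_i}{\psi_j}\Big|\le C\delta\qquad\text{for all }s\ge0,\ y\in\R.\]
\end{enumerate}
\end{theorem}

The strategy for the first three points, which is to analyse the scale $y\sim\sqrt t$ and to return to $y=O(1)$ with barriers, is that of \cite{HNRR,NRR}. Treating the competition as a linear potential once an upper bound is known is borrowed from \cite{P,BHR2}. Point 4 is the analogue of the Harnack inequality of \cite{BHR1}.

\subsection{The special case of equal diffusion rates}\label{s22}

When $\mb D=\mb I$, the weighted mass $\rho=\bpsi\cdot\mb u$ satisfies
\[\partial_t\rho-\partial_{xx}\rho=\Lambda(\mb L)\rho-\bpsi\cdot(\mb u\circ\mb C\mb u).\]
The last term is comparable to $\rho^2$. Thus $\rho$ is trapped between two solutions of scalar Fisher--KPP equations, and the delay follows up to $O(1)$ from \eqref{bramson}. No such reduction is available for unequal rates. Even here, it gives no information on the composition of the front, and we will take advantage of this in Section \ref{s5}.

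\section{The intermediate technical results}\label{s3}

\subsection{Two barriers}

We lift a scalar function $f(t,y)$ to the vector $\cT f=f\bphi+\partial_yf\,\bphi_1+\partial_{yy}f\,\bphi_2$. By \eqref{cell},
\begin{equation}\label{lift}
\cP\cT f=\Big(\partial_tf-\sigma\partial_{yy}f-\frac{3f}{2t}\Big)\bphi+O\Big(\sum_{j=1}^2|\partial_t\partial_y^jf|+\sum_{j=3}^4|\partial_y^jf|+\frac1t\sum_{j=1}^3|\partial_y^jf|\Big).
\end{equation}
We write
\[z=y/\sqrt t,\qquad\chi(z)=ze^{-z^2/(4\sigma)},\qquad\eta(t,y)=\sqrt t\,\chi(z).\]
Below, functions of $z$ are regarded as functions of $(t,y)$.

\begin{lemma}\label{lem:bar}
Let $\beta\in\{1,2\}$. There exist $\nu,K,a_1,t_*>0$ such that the functions $g(z)=(1+\nu z)e^{-\beta z}$ and $G=g-K\chi$ satisfy, for $m\ge0$, $a\ge a_1m$, $y\ge0$ and $t\ge t_*$,
\begin{gather}
\cP\cT[m\eta+aG]\ge0\ge\cP\cT[m\eta-aG],\label{sign}\\
\big|\cT[m\eta\pm aG]-(m\eta\pm aG)\bphi\big|\le C\Big(m+\frac a{\sqrt t}\Big)g.\label{size}
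\end{gather}
\end{lemma}

\begin{proof}
Let $\varpi(z)=(1+z)^2e^{-\beta z}$. The first bracket in \eqref{lift} vanishes for $f=\eta$, so that $|\cP\cT\eta|\le C\varpi/t$. For $f=G$, this bracket equals $\mathcal MG/t$, where
\[\mathcal MG=-\sigma G''-\frac z2G'-\frac32G=\mathcal Mg+\frac K2\chi.\]
We choose $\nu$ such that $\mathcal Mg(0)=\sigma(2\beta\nu-\beta^2)-3/2>0$. As $z\to+\infty$, we have $\mathcal Mg\sim\frac12\beta\nu z^2e^{-\beta z}$. Since $\chi>0$ on $(0,+\infty)$, a large $K$ gives $\mathcal MG\ge\kappa\varpi$ on $[0,+\infty)$.

The remainder in \eqref{lift} for $f=G$ is $O(t^{-3/2}\varpi)$. Hence $\cP\cT G\ge\kappa\varpi/t$ for large $t$, which yields \eqref{sign}. Finally, \eqref{size} follows from $|\partial_y\eta|+|\partial_{yy}\eta|\le Cg$ and $|\partial_yG|+|\partial_{yy}G|\le Cg/\sqrt t$.
\end{proof}

\subsection{Bounds on $\mb V$}

\begin{proof}[Proof of 1. of Theorem \ref{thm:interm}]
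Take $\beta=2$, a large $t_0$, $m=K/\sqrt{t_0}$ and $\mb W=\cT[m\eta+G]$. We have $\cP\mb W\ge0$ by \eqref{sign}, and $m\eta+G=g$ at $t=t_0$. By \eqref{size},
\[\mb W(t_0,\cdot)\ge\tfrac12g\bphi\quad\text{on }[0,+\infty),\qquad\mb W(t,0)\ge\tfrac12\bphi\quad\text{for }t\ge t_0.\]
On the other hand, $\cP\mb V\le0$, $\mb V(t,0)$ is bounded and $\mb V(t_0,\cdot)$ has Gaussian decay. The maximum principle for cooperative systems gives $\mb V\le C\mb W\le C(1+y)e^{-2z}$ for $y\ge0$ and $t\ge t_0$.
\end{proof}

This bound implies $\mb C\mb u\le q(y):=C(1+y)e^{-\lambda y}$ in \eqref{V}. Therefore
\begin{equation}\label{super}
(\cP+q)\mb V\ge0\qquad\text{for }y\ge0\text{ and large }t.
\end{equation}
We fix $y_0\ge0$ such that $q\le h/2$ on $[y_0,+\infty)$. From now on, $g$, $G$ and $K$ correspond to $\beta=1$.

\begin{lemma}\label{lem:sub}
Given $\bar m>0$, there exist $b,a_2>0$ with the following property. If $t_0$ is large, $0\le m\le\bar m$ and $a_2\le a\le\sqrt{t_0}$, then
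\[\mb W^-=\cT[m\eta-aG]+b\mb E\]
satisfies $(\cP+q)\mb W^-\le0$ for $y\ge y_0$ and $t\ge t_0$. Moreover, $\mb W^-(t,y_0)\le0$ for $t\ge t_0$, and $\mb W^-(t_0,y)\le0$ for large $y$.
\end{lemma}

\begin{proof}
By \eqref{E}, $(\cP+q)\mb E\le-\frac h2\mb E$ for $y\ge y_0$. Since $-aG\le aK\chi\le K\eta$, estimate \eqref{size} gives $\cT[m\eta-aG]\le C(\bar m+1)(1+y)$. We also have $(1+y)q\le C\mb E$. With \eqref{sign}, the differential inequality follows if $a_2\ge a_1\bar m$ and $b$ is large in terms of $\bar m$.

Next, $G(y_0/\sqrt t)\ge1/2$ for large $t$, so that $\mb W^-(t,y_0)\le C-\frac a2\bphi$, where $C$ depends only on $\bar m$. At $t=t_0$, both $\chi/g$ and $\mb E/g$ tend to $0$ as $y\to+\infty$, so that $\mb W^-(t_0,y)\le(C-a\bphi)g$ for large $y$. It remains to take $a_2$ large.
\end{proof}

\begin{proof}[Proof of 2. of Theorem \ref{thm:interm}]
Apply Lemma \ref{lem:sub} with $m=\bar m=1$ and $a=a_2$. Since $\mb V(t_0,\cdot)$ is continuous and positive, $\kappa\mb W^-\le\mb V$ on $\{t_0\}\times[y_0,+\infty)$ for some $\kappa>0$. By \eqref{super}, this inequality persists for $t\ge t_0$. We conclude because
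\[\mb W^-(t,y)\underset{t\to+\infty}{\longrightarrow}(y-a)\bphi+\bphi_1+b\mb E(y)\qquad\text{and}\qquad\mb W^-(t,\sqrt t)=\sqrt t\,\chi(1)\bphi+O(1).\qedhere\]
\end{proof}

\subsection{Asymptotics at the diffusive scale}

The semigroup $e^{t\cA}$ is the convolution with a matrix $\mb P_t(y)$ whose entries are non-negative.

\begin{lemma}\label{lem:llt}
We have $\|\mb P_t\|_{L^\infty}\le Ct^{-1/2}$ for all $t>0$. As $t\to+\infty$,
\[\sqrt t\,\|\mb P_t-\Gamma_t\bphi\bpsi^T\|_{L^\infty}+\|\mb P_t-\Gamma_t\bphi\bpsi^T\|_{L^1}\longrightarrow0.\]
\end{lemma}

\begin{proof}
The Fourier transform of $\mb P_t$ is $e^{t\mb A(\mathrm ik)}$. The matrix $\mb A(\mathrm ik)$ differs from $\mb A$ by a diagonal matrix whose real part is at most $-k^2\min d_i$. Hence the entries of $e^{t\mb A(\mathrm ik)}$ are bounded in modulus by those of $e^{-tk^2\min d_i}e^{t\mb A}$, and $e^{t\mb A}\to\bphi\bpsi^T$. This gives the first bound.

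The eigenvalue $0$ of $\mb A$ is simple and the others have negative real parts. By analytic perturbation, $e^{t\mb A(\mathrm ik/\sqrt t)}\to e^{-\sigma k^2}\bphi\bpsi^T$ for every $k$. Fourier inversion and dominated convergence give the limit in $L^\infty$. The limit in $L^1$ follows from Scheff\'e's lemma, since $\int\mb P_t=e^{t\mb A}$.
\end{proof}

\begin{lemma}\label{lem:diff}
There exist $m_\infty>0$ and a sequence $t_n\to+\infty$ such that
\[\sup_{z\ge0}\ \frac1{g(z)}\Big|\frac{\mb V(t_n,\sqrt{t_n}\,z)}{\sqrt{t_n}}-m_\infty\chi(z)\bphi\Big|\longrightarrow0.\]
\end{lemma}

\begin{proof}
The function $\mb v(t,\xi)=e^{\lambda\xi}\mb u(t,ct+\xi)=t^{-3/2}\mb V(t,\xi+\gamma\ln t)$ solves $\partial_t\mb v=\cA\mb v-\mb f$ on the whole line, with $\mb f=\mb v\circ\mb C\mb u$. We use point 1 for $y\ge0$, and the bound $\mb V\le Ce^{\lambda y}$ for $y\le0$. They give, for large $t$,
\[0\le\mb f(t,\xi)\le Ct^{-3/2}e^{-\lambda|\xi+\gamma\ln t|/2}.\]
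Take any sequence $t_n\to+\infty$ and set
\[\mb v_n(\tau,z)=t_n\mb v(t_n\tau,\sqrt{t_n}z),\qquad\mb f_n(\tau,z)=t_n^2\mb f(t_n\tau,\sqrt{t_n}z).\]
For $\tau$ in a compact subset of $(0,+\infty)$, both $\mb v_n(\tau)$ and $\mb f_n(\tau)$ are bounded in $L^1(\R)$, and $\int|z|\mb f_n(\tau,z)\,dz\to0$ uniformly.

Let $j_n(\tau)=\int\bpsi\cdot\mb f_n(\tau,z)\,dz$ and fix $\tau_0>0$. Duhamel's formula and Lemma \ref{lem:llt} yield
\[\mb v_n(\tau,z)=\Big[\Gamma_{\tau-\tau_0}*\big(\bpsi\cdot\mb v_n(\tau_0)\big)(z)-\int_{\tau_0}^\tau\Gamma_{\tau-s}(z)j_n(s)\,ds\Big]\bphi+o(1),\]
locally uniformly for $\tau>\tau_0$. Here the times $s$ close to $\tau$ are controlled by the integrable bound $C(\tau-s)^{-1/2}$. The bracket is locally bounded and equicontinuous, and it solves the heat equation for $z\ne0$.

Along a diagonal subsequence, $\mb v_n\to w\bphi$ locally uniformly in $(0,+\infty)\times\R$, where
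\[\partial_\tau w=\sigma\partial_{zz}w\quad\text{for }z>0,\qquad0\le w\le C\tau^{-3/2}z_+e^{-2z_+/\sqrt\tau}.\]
In particular $w(\tau,0)=0$. Thus, for $z>0$ and $0<\tau_0<\tau$,
\[w(\tau,z)=\int_0^{+\infty}\frac{\Gamma_{\tau-\tau_0}(z-z')-\Gamma_{\tau-\tau_0}(z+z')}{z'}\;z'w(\tau_0,z')\,dz'.\]
The measures $z'w(\tau_0,z')\,dz'$ have bounded mass and concentrate at $0$ as $\tau_0\to0$. So $w(\tau,z)$ is a constant multiple of $\partial_z\Gamma_\tau(z)$ for $z>0$, and $w(1,z)=m_\infty\chi(z)$. Point 2 gives $m_\infty>0$.

Since $\ln t_n/\sqrt{t_n}\to0$, the claimed convergence holds on bounded sets of $z$. Large values of $z$ are handled by point 1, because $(1+z)e^{-2z}/g(z)\to0$.
\end{proof}

\begin{proof}[Proof of 3. of Theorem \ref{thm:interm}]
Let $\eps\in(0,1)$ with $K\eps<m_\infty$. For a large $n$, we set $t_0=t_n$, $a=\eps\sqrt{t_0}$ and
\[\mb W^+=\cT[(m_\infty+K\eps)\eta+aG],\qquad\mb W^-=\cT[(m_\infty-K\eps)\eta-aG]+b\mb E,\]
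where $b$ is given by Lemma \ref{lem:sub} with $\bar m=m_\infty$. At time $t_0$, estimate \eqref{size} gives
\[\mb W^\pm=\sqrt{t_0}\,(m_\infty\chi\pm\eps g)\bphi+O(g),\]
uniformly in $n$. By Lemma \ref{lem:diff}, $\mb W^-\le\mb V\le\mb W^+$ at $t=t_0$ if $n$ is large. The same order holds at $y=y_0$ for $t\ge t_0$, because there $\mb W^-\le0$, $\mb V$ is bounded and $\mb W^+\ge\frac a4\bphi$.

By \eqref{V}, \eqref{sign}, \eqref{super} and Lemma \ref{lem:sub}, the order persists for all $t\ge t_0$ and $y\ge y_0$. For fixed $y$, $\mb W^\pm(t,y)$ converges as $t\to+\infty$, and the limit differs from $(m_\infty\pm K\eps)y\bphi$ by a bounded function of $y$. This proves the claim, since $\eps$ is arbitrary and $\mb V$ is bounded for $0\le y\le y_0$.
\end{proof}

\subsection{The two ratio estimates}

\begin{proof}[Proof of 4. of Theorem \ref{thm:interm}]
Let $\mathcal L=\mb D\partial_{xx}+\mb L$, $d_-=\min d_i$ and $d_+=\max d_i$. Since $0\le\mb C\mb u\le C$, we have
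\[\kappa\,e^{\mathcal L}\mb u(t-1)\le\mb u(t)\le e^{\mathcal L}\mb u(t-1).\]
By Appendix \ref{appA}, every entry of the kernel of $e^{\mathcal L}$ lies between $\kappa e^{-x^2/(4d_-)}$ and $Ce^{-x^2/(4d_+)}$. Let $n(x')=\sum_ku_k(t-1,x-x')$, which is bounded, and $\theta=d_-/(2d_+)$. H\"older's inequality gives
\[u_j(t,x)\le C\int e^{-x'^2/(4d_+)}n\,dx'\le C\Big(\int e^{-x'^2/(4d_-)}n\,dx'\Big)^\theta\le Cu_i(t,x)^\theta.\qedhere\]
\end{proof}

\begin{proof}[Proof of 5. of Theorem \ref{thm:interm}]
We have $|\omega'|\le\delta\omega$ and $|\omega''|\le\delta\omega$. The semigroup $e^{s\cA^*}$ is positive and commutes with $\partial_y$, so that $|\partial_y\bOm|\le\delta\bOm$ and $|\partial_{yy}\bOm|\le\delta\bOm$ componentwise. At each fixed $y$, the equation therefore gives $|\partial_s\bOm-\mb A^T\bOm|\le C\delta\bOm$. Hence, for $0\le s'\le1$,
\[e^{-C\delta}e^{s'\mb A^T}\bOm(s,y)\le\bOm(s+s',y)\le e^{C\delta}e^{s'\mb A^T}\bOm(s,y).\]
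Let
\[\Delta(s)=\max_i\ln\frac{\Omega_i(s,y)}{\psi_i}-\min_i\ln\frac{\Omega_i(s,y)}{\psi_i}\]
be the projective distance between $\bOm(s,y)$ and $\bpsi$. The matrix $e^{s'\mb A^T}$ is non-negative and fixes $\bpsi$, so it does not increase this distance. The matrix $e^{\mb A^T}$ has positive entries, so it contracts this distance by a factor $\vartheta<1$, by Birkhoff's theorem \cite{Bi}. We obtain
\[\Delta(0)=0,\qquad\Delta(s+1)\le\vartheta\Delta(s)+2C\delta,\qquad\Delta(s+s')\le\Delta(s)+2C\delta.\]
Thus $\Delta\le2C\delta\,(1+(1-\vartheta)^{-1})$.
\end{proof}

\section{The convergence results}\label{s4}

In the frame of the front, the limit equation is
\begin{equation}\label{limit}
\partial_t\mb U=\mb D\partial_{yy}\mb U+c\,\partial_y\mb U+\mb L\mb U-\mb U\circ\mb C\mb U,\qquad(t,y)\in\R^2.
\end{equation}
We call \emph{normalised front} a bounded non-negative solution of \eqref{limit} such that $e^{\lambda y}\mb U=y\bphi+o(y)$ as $y\to+\infty$, uniformly in $t$. All its components are positive, by the strong maximum principle and \eqref{H2}.

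\begin{lemma}\label{lem:PL}
A normalised front satisfies $|e^{\lambda y}\mb U-y\bphi|\le C$ for $y\ge0$. The constant depends on $\mb U$ only through a bound on $\sup_{y\ge0,\,t\in\R}e^{\lambda y}|\mb U|/(1+y)$.
\end{lemma}

\begin{proof}
By \eqref{cell}, $\cA(y\bphi+\bphi_1)=0$. So $\mb Z=e^{\lambda y}\mb U-y\bphi-\bphi_1$ satisfies $|(\partial_t-\cA)\mb Z|\le C\mb E$ for $y\ge0$. Take $k$ so large that $\mb S=k\bphi-\mb E$ and $\mb S'=(y+k)\bphi+\bphi_1$ are larger than $\bphi$ on $[0,+\infty)$. We have $-\cA\mb S=h\mb E$ and $\cA\mb S'=0$.

For a suitable constant $C$ and any $\eps>0$, the function $\mb Y=\pm\mb Z-C\mb S-\eps\mb S'$ is then a subsolution of $\partial_t-\cA$. It is non-positive at $y=0$, and at $y=R$ for every large $R$. On $[0,R]$, it is bounded and $-\cA\mb S\ge\kappa_R\mb S$ with $\kappa_R>0$. Hence $\mb Y(t)\le C_Re^{-\kappa_R(t-t_0)}\mb S$ for every $t_0<t$. We let $t_0\to-\infty$, then $R\to+\infty$, and finally $\eps\to0$.
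\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:position}]
We set $x_\infty=\lambda^{-1}\ln m_\infty$.

\medskip
\textbf{$\bullet$ Ahead of the front.} The first assertion follows from point 1 of Theorem \ref{thm:interm} and the boundedness of $\mb u$.

\medskip
\textbf{$\bullet$ Behind the front.} By point 4 of Theorem \ref{thm:interm},
\[\partial_tu_i-d_i\partial_{xx}u_i\ge(\mb L\mb u)_i-Cu_i^{1+\theta}\qquad\text{for }t\ge1.\]
The corresponding system is cooperative. Since $\Lambda(\mb L)>0$, every small multiple of the Perron eigenvector of $\mb L$ is a subsolution. Fix a large $y_1$, then a large $t_1$. Point 2, applied to $\mb u(t,x)$ and to $\mb u(t,-x)$, shows that $\mb u\ge\kappa$ on the parabolic boundary of
\[\{t\ge t_1,\ |x|\le ct-\gamma\ln t+y_1\}.\]
By comparison, all the components are bounded below by a positive constant in this set.

\medskip
\textbf{$\bullet$ The leading edge.} Let $s_n\to+\infty$. By parabolic estimates, a subsequence of $\mb u(t+s_n,X(t+s_n)+y)$ converges locally uniformly to a bounded solution of \eqref{limit}. By point 3 and the choice of $x_\infty$, this limit is a normalised front. Lemma \ref{lem:PL} applies with a constant which, by the first assertion, does not depend on the sequence. This gives the third assertion.
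\end{proof}

The following Liouville theorem is the core of Theorem \ref{thm:profile}. Its two functionals are related to the weighted energies of the scalar stability theory (see \cite{Ga}) and to the entropy of \cite{GG}.

\begin{proposition}\label{prop:liouville}
Under \eqref{H4a} or \eqref{H4b}, there is at most one normalised front.
\end{proposition}

\begin{proof}
Let $\mb U$ and $\tilde{\mb U}$ be two normalised fronts, and set
\[\mb w=\mb U-\tilde{\mb U},\qquad\bar{\mb U}=\tfrac12(\mb U+\tilde{\mb U}),\qquad\mb v=e^{\lambda y}\mb U,\qquad\tilde{\mb v}=e^{\lambda y}\tilde{\mb U},\qquad\mb z=\mb v-\tilde{\mb v}.\]
By Lemma \ref{lem:PL}, $\mb z$ is bounded. It tends to $0$ as $y\to-\infty$, uniformly in $t$. We first build a non-negative vector $\mb g$, which has these two properties, vanishes only where $\mb w=0$, and satisfies
\begin{equation}\label{dissip}
\mb r\cdot(\partial_t-\cA)\mb g\le0\qquad\text{for all }\mb r\in\mathcal U.
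\end{equation}

\medskip
\textbf{$\bullet$ The case \eqref{H4a}.} Since the competition term is quadratic,
\[(\partial_t-\cA)\mb z=-\mb z\circ\mb C\bar{\mb U}-\bar{\mb U}\circ\mb C\mb z.\]
We take $g_i=z_i^2/\varphi_i$. Using $\mb A\bphi=0$, we find
\[\big((\partial_t-\cA)\mb g\big)_i=\frac{2z_i}{\varphi_i}\big((\partial_t-\cA)\mb z\big)_i-\frac{2d_i}{\varphi_i}(\partial_yz_i)^2-\sum_{j\ne i}l_{ij}\varphi_j\Big(\frac{z_i}{\varphi_i}-\frac{z_j}{\varphi_j}\Big)^2.\]
Dropping the last two terms, \eqref{dissip} follows from \eqref{H4a}.

\medskip
\textbf{$\bullet$ The case \eqref{H4b}.} We take $g_i=(\sqrt{v_i}-\sqrt{\tilde v_i})^2\le|z_i|$. The geometric mean $n_i=\sqrt{v_i\tilde v_i}$ satisfies
\[\partial_{yy}n_i\le\frac{n_i}2\Big(\frac{\partial_{yy}v_i}{v_i}+\frac{\partial_{yy}\tilde v_i}{\tilde v_i}\Big),\qquad n_j\le\frac{n_i}2\Big(\frac{v_j}{v_i}+\frac{\tilde v_j}{\tilde v_i}\Big).\]
Therefore $(\partial_t-\cA)\mb n\ge-\mb n\circ\mb C\bar{\mb U}$. On the other hand,
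\[(\partial_t-\cA)(\mb v+\tilde{\mb v})=-(\mb v+\tilde{\mb v})\circ\mb C\bar{\mb U}-\tfrac12e^{\lambda y}\mb w\circ\mb C\mb w.\]
Since $\mb g=\mb v+\tilde{\mb v}-2\mb n$ and $g_i\ge e^{\lambda y}w_i^2/(4\bar U_i)$, we get
\[\big((\partial_t-\cA)\mb g\big)_i\le-\frac{e^{\lambda y}}2\Big[\frac{(\mb C\bar{\mb U})_i}{2\bar U_i}w_i^2+w_i(\mb C\mb w)_i\Big],\]
and \eqref{dissip} follows from \eqref{H4b}.

\medskip
\textbf{$\bullet$ Duality.} By point 5 of Theorem \ref{thm:interm}, we can fix $\delta$ so small that $\bOm(s,y)$ is always a positive multiple of a vector of $\mathcal U$. We define
\[I(t,a)=\int\omega(y-a)\,\bpsi\cdot\mb g(t,y)\,dy,\qquad I^*=\sup_{\R^2}I<+\infty.\]
Fix $(t_0,a)$ and $s>0$. We test \eqref{dissip} on $[t_0-s,t_0]\times\R$ with $\bOm(t_0-t,y-a)$, multiplied by a scalar cut-off in $y$. The cut-off can be removed, because $\mb g$ is bounded, $\bOm$ is integrable and $|\partial_y\bOm|\le\delta\bOm$. We obtain
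\[I(t_0,a)\le\int\bOm(s,y-a)\cdot\mb g(t_0-s,y)\,dy=\iint\omega(y+\xi-a)\,\bpsi\cdot\mb P_s(\xi)\mb g(t_0-s,y)\,dy\,d\xi.\]
By the $L^1$ limit in Lemma \ref{lem:llt},
\[I(t_0,a)\le\int\Gamma_s(\xi)\,I(t_0-s,a-\xi)\,d\xi+o(1)\qquad\text{as }s\to+\infty.\]
Now $I(t,a-\xi)\to0$ as $\xi\to+\infty$, uniformly in $t$. Moreover, the mass of $\Gamma_s$ on any half-line tends to $1/2$. Hence $I(t_0,a)\le I^*/2$. Taking the supremum gives $I^*=0$, so that $\mb U=\tilde{\mb U}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
We have seen that every limit point of $\mb u(t+s,X(t+s)+y)$ as $s\to+\infty$ is a normalised front. By Proposition \ref{prop:liouville}, there is only one such front. Its translates in time are also normalised fronts, so it is a function $\mb p(y)$ of $y$ alone. By the first two assertions of Theorem \ref{thm:position}, $\mb p$ is a wave of minimal speed and the convergence is uniform on $[-R,+\infty)$.

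Finally, Girardin \cite{G2} proved that every wave of minimal speed is equivalent to $kye^{-\lambda y}\bphi$ as $y\to+\infty$, for some $k>0$. A translate of such a wave is thus a normalised front, and it coincides with $\mb p$.
\end{proof}

\section{An application: a front with several profiles}\label{s5}

\subsection{A system containing a switch}

We now prove Theorem \ref{thm:counter}. A leading type $u_0$ feeds two lineages, $a_1\to a_2$ and $b_1\to b_2$, which inhibit each other. The mechanism is reminiscent of the genetic toggle switch \cite{GCC}. For spatially non-local competition, non-uniqueness of waves was obtained by other means in \cite{HKNT}.

Let $k=600$, $\eps=1/(480k^2)$ and $\rho=u_0+\eps(a_1+b_1+a_2+b_2)$. With $\mathcal H=\partial_t-\partial_{xx}$, the system is
\begin{equation}\label{switch}
\left\{\begin{aligned}
\mathcal Hu_0&=u_0(1-\rho)+\eps(a_2+b_2-2u_0),\\
\mathcal Ha_1&=a_1(1-\rho)+u_0-a_1-ka_1b_2,\\
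\mathcal Hb_1&=b_1(1-\rho)+u_0-b_1-kb_1a_2,\\
\mathcal Ha_2&=a_2(1-\rho)+a_1-a_2-2k^2a_2b_2,\\
\mathcal Hb_2&=b_2(1-\rho)+b_1-b_2-2k^2a_2b_2.
\end{aligned}\right.
\end{equation}
It satisfies \eqref{H1}--\eqref{H2}. The rows of $\mb L$ sum to $1$, so that $c_*=2$ and $\lambda_*=1$. It is invariant under the exchange of the two lineages. As in Section \ref{s22},
\begin{equation}\label{rho}
\mathcal H\rho=\rho(1-\rho)-\eps Q,\qquad Q=k(a_1b_2+b_1a_2)+4k^2a_2b_2.
\end{equation}
The differences $w_1=a_1-b_1$ and $w_2=a_2-b_2$ solve
\begin{equation}\label{w}
\mathcal Hw_1=-(\rho+kb_2)w_1+kb_1w_2,\qquad\mathcal Hw_2=-\rho w_2+w_1.
\end{equation}

\begin{lemma}\label{lem:K}
The convex set $\mathcal K\subset\R^5$ defined by
\[0\le b_1\le a_1\le2u_0,\quad0\le b_2\le a_2\le3u_0,\quad\rho\le1,\quad b_2\le\frac1k,\quad a_1\ge\frac{u_0}4\]
is invariant under \eqref{switch}. Solutions with values in $\mathcal K$ satisfy
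\begin{equation}\label{trap}
\rho\big(1-\tfrac{11}{10}\rho\big)\le\mathcal H\rho\le\rho(1-\rho).
\end{equation}
\end{lemma}

\begin{proof}
Non-negativity is preserved. Then $\rho\le1$ by \eqref{rho}, and $w_1,w_2\ge0$ because \eqref{w} is cooperative. The other constraints follow in turn from the scalar maximum principle:
\begin{align*}
\mathcal H(2u_0-a_1)&\ge-\rho(2u_0-a_1)+(1-4\eps)u_0,\\
\mathcal H(3u_0-a_2)&\ge-\rho(3u_0-a_2)+(1-6\eps)u_0,\\
\mathcal Hb_2&\le2-2k^2b_2^2,\\
\mathcal H(a_1-u_0/4)&\ge-(1+\rho)(a_1-u_0/4)+(1/2-\eps)u_0.
\end{align*}
Each line uses only the constraints already obtained. Finally, $Q\le48k^2\rho^2$ in $\mathcal K$, which gives \eqref{trap}.
\end{proof}

The next lemma shows that the advantage of one lineage can travel with the front.

\begin{lemma}\label{lem:window}
Consider a solution with values in $\mathcal K$, and let $y=x-Y(t)$ with $|Y'|\le2$. Assume that $\rho\ge5/11$ for $y\in[-\pi,0]$ and $t\ge t_1$. If $0<\delta\le1/100$ and
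\begin{equation}\label{bump}
w_1\ge5\delta\sin^2y,\qquad w_2\ge\delta\sin^2y\qquad\text{on }[-\pi,0]
\end{equation}
at time $t_1$, then \eqref{bump} holds for all $t\ge t_1$.
\end{lemma}

\begin{proof}
In this window, $u_0\ge\rho/(1+10\eps)\ge2/5$. Hence $a_1\ge1/10$ and $b_1\ge(1/10-w_1)_+$. By \eqref{w},
\[\mathcal Hw_1\ge-2w_1+k\big(\tfrac1{10}-w_1\big)_+w_2,\qquad\mathcal Hw_2\ge-w_2+w_1.\]
The corresponding system is cooperative. The function $S=\sin^2y$ vanishes at both ends of the window and satisfies $\mathcal HS=-S''-Y'S'\le4S$. The pair $(5\delta S,\delta S)$ is therefore a subsolution, since $5\delta S\le1/20$, $\ 20\le-10+k/20$ and $4\le-1+5$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}

\textbf{$\bullet$ Three waves.} We work in the frame $y=x-2t$. Let $U$ be the scalar wave of \eqref{bramson}, so that $U\ge1/2$ on $[-\pi,0]$. Let $\mathcal S$ be the set of continuous profiles with values in $\mathcal K$ such that $\frac{10}{11}U\le\rho\le U$. We consider two subsets of $\mathcal S$:
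\begin{itemize}
\item $\mathcal S_+$, where \eqref{bump} holds with $\delta=1/100$;
\item $\mathcal S_0$, where $w_1=w_2=0$.
\end{itemize}
They are convex, and closed for the locally uniform topology. They are non-empty: with $u_0=U/(1+2\eps)$, the profile $(u_0,a_1,b_1,a_2,b_2)$ can be taken equal to $u_0(1,1,0,1,0)$ and to $u_0(1,1,1,0,0)$ respectively. They are invariant under the semiflow $\Phi_t$, by Lemma \ref{lem:K}, \eqref{trap}, Lemma \ref{lem:window} and \eqref{w}.

On each of these sets, $\Phi_t$ is continuous and has a relatively compact image for $t>0$. The Schauder--Tychonoff theorem gives a fixed point of $\Phi_{2^{-n}}$ for every $n\ge0$. These points lie in the image of $\Phi_1$, so a subsequence converges. The limit is fixed at all dyadic times, hence it is stationary.

We obtain stationary profiles $\mb p_+\in\mathcal S_+$ and $\mb p_0\in\mathcal S_0$. They are waves of minimal speed, thanks to the bounds on $\rho$ and to point 4 of Theorem \ref{thm:interm}. Exchanging the lineages in $\mb p_+$ gives a third wave $\mb p_-$. The function $w_1$ is non-negative and non-zero for $\mb p_+$, zero for $\mb p_0$, and non-positive and non-zero for $\mb p_-$. So these waves are not translates of one another.

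\medskip
\textbf{$\bullet$ Two solutions.} Take the initial datum $f(x)(1,1,0,1,0)$, where $f$ is continuous, compactly supported, non-zero and $0\le f\le1/2$. It takes its values in $\mathcal K$. By \eqref{trap}, $\rho\ge\frac{10}{11}u$, where $u$ solves \eqref{kpp} with initial datum $\rho(0,\cdot)$.

By \eqref{bramson}, Lemma \ref{lem:window} applies for a large $t_1$, with $Y(t)=2t-\frac32\ln t+y_1$ and a suitable constant $y_1$. At time $t_1$, $w_1$ and $w_2$ are positive by \eqref{w} and the strong maximum principle. Hence \eqref{bump} holds for a small $\delta$ and all $t\ge t_1$. Since $X-Y$ is constant, every limit point of $\mb u(t,X(t)+\cdot)$ has $w_1\ge0$ and $w_1\not\equiv0$. For the solution with the lineages exchanged, every limit point has $w_1\le0$. This ends the proof.\qed

\section{Conclusion and perspectives}\label{s6}

The position of the front and the shape of its leading edge follow the scalar theory for every system \eqref{main}. The rest of the profile does so under \eqref{H4a} or \eqref{H4b}, but in general it depends on the initial datum.

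We do not claim that these two hypotheses are optimal. In particular, we do not know whether the wave of minimal speed is unique for every system with two components. When it is not unique, it remains to decide whether each solution converges to some wave, or whether the front can oscillate forever.

We have also not treated vanishing diffusion rates, which are allowed in \cite{LR}, nor continuous traits. Since the third case of Corollary \ref{cor} does not involve $N$, it suggests a condition for convergence in the cane toads equation with bounded traits.

\appendix

\section{Existence and bounds of $\mb u$}\label{appA}

Local existence, uniqueness and non-negativity are standard. We have
\[\partial_tu_i-d_i\partial_{xx}u_i\le(\mb L\mb u)_i-c_{ii}u_i^2.\]
The corresponding system is cooperative, and $(M,\dots,M)$ is a supersolution as soon as $c_{ii}M\ge\sum_jl_{ij}$ for all $i$. So the solution is global and bounded. It follows that $e^{-Ct}e^{t\mathcal L}\mb u^0\le\mb u(t)\le e^{t\mathcal L}\mb u^0$, where $\mathcal L=\mb D\partial_{xx}+\mb L$.

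Let $(J_s)$ be the Markov chain with jump rates $l_{ij}$, and set $\ell_i=\sum_jl_{ij}$ and $\Sigma=\int_0^td_{J_s}\,ds$. By the Feynman--Kac formula, the entry $(i,j)$ of the kernel of $e^{t\mathcal L}$ is
\[\mathbb E_i\Big[e^{\int_0^t\ell_{J_s}ds}\,\frac{e^{-x^2/(4\Sigma)}}{\sqrt{4\pi\Sigma}}\,;\ J_t=j\Big].\]
We have $d_-t\le\Sigma\le d_+t$, and $\mathbb P_i(J_t=j)>0$ by irreducibility. Thus each entry lies between $\kappa_te^{-x^2/(4d_-t)}$ and $C_te^{-x^2/(4d_+t)}$. This gives the positivity and the Gaussian decay in Theorem \ref{thm:ex}.

\section{Checking the technical hypotheses in the applications}\label{appB}

We prove Corollary \ref{cor}. We use the following inequality, valid in any Euclidean space:
\begin{equation}\label{rank}
\langle\mb a,\mb w\rangle\langle\mb b,\mb w\rangle\ge\tfrac12\big(\langle\mb a,\mb b\rangle-\|\mb a\|\,\|\mb b\|\big)\|\mb w\|^2.
\end{equation}

\textbf{Case 1.} Let $k_i=r_i/\varphi_i$. The quadratic form in \eqref{H4a} has non-negative diagonal coefficients. It is non-negative when
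\[4k_1k_2(2c_{11}u_1+c_{12}u_2)(c_{21}u_1+2c_{22}u_2)\ge(k_1c_{12}u_1+k_2c_{21}u_2)^2.\]
The coefficient of $u_1u_2$ is always larger on the left. So it suffices that $k_1c_{12}^2\le8k_2c_{11}c_{21}$ and $k_2c_{21}^2\le8k_1c_{22}c_{12}$. For $\mb r=\bpsi$, the identities $\mb A\bphi=0$ and $\mb A^T\bpsi=0$ give $k_1l_{12}=k_2l_{21}$. Both inequalities are then strict by assumption, and they persist for $\mb r$ near $\bpsi$.

\medskip
\textbf{Case 2.} Here $\bpsi$ is proportional to $\bphi$. Let $\rho=\sum_iu_i$, so that the Euclidean norm satisfies $\|\mb u\|\le\rho$. For $\mb r=\bpsi$, the form in \eqref{H4a} is a positive multiple of
\[\rho\|\mb w\|^2+(\mb u\cdot\mb w)\sum_iw_i\ge\frac{3-\sqrt N}2\,\rho\|\mb w\|^2,\]
by \eqref{rank}. Since $N\le8$, it is bounded below by a positive constant on the compact set $\{\mb u\ge0,\ \rho=1,\ \|\mb w\|=1\}$. This persists for $\mb r$ near $\bpsi$, and \eqref{H4a} follows by homogeneity.

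\medskip
\textbf{Case 3.} Let $\rho=\sum_ik_iu_i$ and $\langle\mb a,\mb b\rangle=\sum_ir_ia_ib_i/u_i$. The form in \eqref{H4b} equals
\[\frac\rho2\|\mb w\|^2+\langle\mb u,\mb w\rangle\langle\mb b,\mb w\rangle,\qquad\text{with }b_i=\frac{k_iu_i}{r_i}.\]
We have $\langle\mb u,\mb b\rangle=\rho$. Let $R=\max_i(r_i/k_i)/\min_i(r_i/k_i)$. Kantorovich's inequality, with the weights $k_iu_i/\rho$, gives
\[\|\mb u\|^2\|\mb b\|^2=\Big(\sum_ik_iu_i\frac{r_i}{k_i}\Big)\Big(\sum_ik_iu_i\frac{k_i}{r_i}\Big)\le\frac{(1+R)^2}{4R}\rho^2.\]
For $\mb r$ near $\bpsi$ we have $R\le7+4\sqrt3$, so that $\|\mb u\|\,\|\mb b\|\le2\rho$. Then \eqref{H4b} follows from \eqref{rank}.

\medskip
\textbf{Case 4.} For $\mb r$ near $\bpsi$, we have $\sum_ir_iw_i(\mb C\mb w)_i\ge0$. The other term in \eqref{H4b} is non-negative.\qed

{\footnotesize
\begin{thebibliography}{99}
\bibitem{AS} M. Avery and A. Scheel. Universal selection of pulled fronts. \emph{Commun. Amer. Math. Soc.} 2, 2022.
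\bibitem{BES} G. Barles, L. C. Evans and P. E. Souganidis. Wavefront propagation for reaction-diffusion systems of PDE. \emph{Duke Math. J.} 61, 1990.
\bibitem{Bi} G. Birkhoff. Extensions of Jentzsch's theorem. \emph{Trans. Amer. Math. Soc.} 85, 1957.
\bibitem{BHR1} E. Bouin, C. Henderson and L. Ryzhik. The Bramson logarithmic delay in the cane toads equations. \emph{Quart. Appl. Math.} 75, 2017.
\bibitem{BHR2} E. Bouin, C. Henderson and L. Ryzhik. The Bramson delay in the non-local Fisher-KPP equation. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 37, 2020.
\bibitem{Br} M. Bramson. Convergence of solutions of the Kolmogorov equation to travelling waves. \emph{Mem. Amer. Math. Soc.} 44, 1983.
\bibitem{CHMT} V. Calvez, C. Henderson, S. Mirrahimi, O. Turanova and T. Dumont. Non-local competition slows down front acceleration during dispersal evolution. \emph{Ann. H. Lebesgue} 5, 2022.
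\bibitem{Co} J. E. Cohen. Convexity of the dominant eigenvalue of an essentially nonnegative matrix. \emph{Proc. Amer. Math. Soc.} 81, 1981.
\bibitem{E} E. C. Elliott and S. J. Cornell. Dispersal polymorphism and the speed of biological invasions. \emph{PLoS ONE} 7, 2012.
\bibitem{Ga} T. Gallay. Local stability of critical fronts in nonlinear parabolic partial differential equations. \emph{Nonlinearity} 7, 1994.
\bibitem{GCC} T. S. Gardner, C. R. Cantor and J. J. Collins. Construction of a genetic toggle switch in \emph{Escherichia coli}. \emph{Nature} 403, 2000.
\bibitem{G1} L. Girardin. Non-cooperative Fisher--KPP systems: traveling waves and long-time behavior. \emph{Nonlinearity} 31, 2018.
\bibitem{G2} L. Girardin. Non-cooperative Fisher--KPP systems: asymptotic behavior of traveling waves. \emph{Math. Models Methods Appl. Sci.} 28, 2018.
\bibitem{G3} L. Girardin. Two components is too simple: an example of oscillatory Fisher--KPP system with three components. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 150, 2020.
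\bibitem{GG} L. Girardin and Q. Griette. A Liouville-type result for non-cooperative Fisher--KPP systems and nonlocal equations in cylinders. \emph{Acta Appl. Math.} 170, 2020.
\bibitem{GM} Q. Griette and H. Matano. Propagation dynamics of solutions to spatially periodic reaction-diffusion systems with hybrid nonlinearity. Preprint, 2021.
\bibitem{GR} Q. Griette and G. Raoul. Existence and qualitative properties of travelling waves for an epidemiological model with mutations. \emph{J. Differential Equations} 260, 2016.
\bibitem{HNRR} F. Hamel, J. Nolen, J.-M. Roquejoffre and L. Ryzhik. A short proof of the logarithmic Bramson correction in Fisher-KPP equations. \emph{Netw. Heterog. Media} 8, 2013.
\bibitem{HKNT} K. Has\'ik, J. Kopfov\'a, P. N\'ab\v{e}lkov\'a and S. Trofimchuk. Traveling waves in the nonlocal KPP-Fisher equation: different roles of the right and the left interactions. \emph{J. Differential Equations} 260, 2016.
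\bibitem{LR} A. L\'eculier and P. Roux. Adaptation to DNA damage, an asymptotic approach for a cooperative non-local system. arXiv:2112.01093, 2021.
\bibitem{MBC} A. Morris, L. B\"orger and E. Crooks. Individual variability in dispersal and invasion speed. \emph{Mathematics} 7, 2019.
\bibitem{NRR} J. Nolen, J.-M. Roquejoffre and L. Ryzhik. Convergence to a single wave in the Fisher-KPP equation. \emph{Chin. Ann. Math. Ser. B} 38, 2017.
\bibitem{P} S. Penington. The spreading speed of solutions of the non-local Fisher--KPP equation. \emph{J. Funct. Anal.} 275, 2018.
\end{thebibliography}}

\end{document}
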